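\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{example}{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathcal Q}
\newcommand{\G}{\Gamma}
\newcommand{\SI}{\Sigma}
\newcommand{\eps}{\epsilon}
\newcommand{\Pf}{\operatorname{Pf}}

\begin{document}

\title{A random Pfaffian formula for dimers on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dimer partition function of a graph in a closed surface $\SI$, orientable or not, is a linear combination of $N=|H_1(\SI;\Z_2)|$ Pfaffians. We extend this formula to a family of explicit unbiased random formulae, which reach relative error $\eps$ with only $O(\sqrt N/\eps)$ Pfaffians. In genus $g$, this replaces $4^g$ by $O(2^g/\eps)$. We also prove that $\min(N,\sqrt N/\eps)$ is the optimal number, up to an absolute constant, for every surface and every $0\le\eps\le1/2$. The lower bound allows arbitrary orientations of the graph and arbitrary functions of their Pfaffians.
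\end{abstract}

\maketitle

\section{Introduction}

Let $\G$ be a finite graph with non-negative edge weights. Its dimer partition function $Z$ is the sum, over all perfect matchings, of the product of the weights of the matched edges. Kasteleyn \cite{Kas} proved that $Z$ is a Pfaffian when $\G$ is planar, and announced that $4^g$ Pfaffians suffice in genus $g$. Proofs were given by Galluccio--Loebl \cite{GL}, by Tesler \cite{Tes}, who also treated non-orientable surfaces, and by Cimasoni--Reshetikhin \cite{CR}.

A closed formula for an arbitrary closed connected surface $\SI$ is due to Cimasoni \cite{Cim}. Write
\[
H=H_1(\SI;\Z_2),\qquad b=\dim H,\qquad N=2^b,\qquad \zeta=\exp(i\pi/4).
\]
We assume throughout that $b\ge1$. Pin$^-$ structures on $\SI$ correspond to quadratic enhancements $q\colon H\to\Z_4$ of the intersection form. Each $q$ has a Brown invariant $\beta(q)$, and determines a normalized Pfaffian $P(q)$ of a signed adjacency matrix of $\G\subset\SI$. The formula reads
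\begin{equation}\label{eq:cim}
Z=\frac1{\sqrt N}\sum_q\zeta^{\beta(q)}P(q).
\end{equation}

Later work has shown that exact formulae of this kind must be long. Loebl and Masbaum \cite{LM} proved that $4^g$ terms are needed for the Ising model, within a restricted class of orientations. For dimers and arbitrary orientations, the question was studied by Norine \cite{Nor} and by Junchaya--Miranda--Lucchesi \cite{JML}. Pant and Singh \cite{PS} then found graphs of genus $g$ for which a linear formula needs at least $(8/3)^g$ Pfaffians.

We show here that about $\sqrt N$ of the $N$ terms of \eqref{eq:cim}, suitably chosen at random, already determine $Z$ to any fixed relative accuracy. For $a\in H$, put $q_a(\alpha)=q(\alpha)+2(a\cdot\alpha)$. Fix a power of two $k$ with $\sqrt N\le k\le N$. Choose uniformly a subspace $W\subset H$ with $k$ elements, and then uniformly a subspace $U\subset W$ with $N/k$ elements. Choose two uniform quadratic enhancements $q,q'$, independent of each other and of $(W,U)$. For $c\in H/W^\perp$, set
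\[
Y_c=\frac1k\sum_{a\in W}(-1)^{a\cdot c}P(q'_a),
\]
and define
\begin{equation}\label{eq:main}
\widetilde Z_k=\frac{\sqrt N}{k}\sum_{a\in U^\perp}\zeta^{\beta(q_a)}P(q_a)
-\sum_{u\in U\setminus\{0\}}i^{q(u)}\sum_{c\in H/W^\perp}(-1)^{u\cdot c}\,|Y_c|.
\end{equation}
This expression involves at most $2k$ Pfaffians.

\begin{thmA}
For every graph cellularly embedded in $\SI$ and all non-negative edge weights,
\[
\E\,\widetilde Z_k=Z\qquad\text{and}\qquad
\E\,|\widetilde Z_k-Z|^2\le\frac{N}{k^2}\cdot\frac{N-k}{N-1}\,Z^2 .
\]
\end{thmA}

For $k=N$, the second sum in \eqref{eq:main} is empty and we recover \eqref{eq:cim}. For smaller $k$, the relative error is of order at most $\sqrt N/k$, whatever the graph and its weights. A variant holds for complex weights (Proposition~\ref{prop:complex}).

Our second result says that this rate is the best possible. A \emph{Pfaffian scheme of size $k$ and accuracy $\eps$} on $\SI$ assigns to each cellularly embedded graph $\G$ a random list $K_1,\dots,K_k$ of orientations of its edges and a random function $F\colon\C^k\to\R$. Their joint law may depend on $\G$, but not on the weights. We require that for all non-negative weights,
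\[
\big|F\big(\Pf(A^{K_1}),\dots,\Pf(A^{K_k})\big)-Z\big|\le\eps Z
\]
with probability at least $2/3$. Here $A^K$ is the matrix of \cite{Cim}, recalled in Section~\ref{sec:prelim}. The orientations need not be Kasteleyn, and $F$ is only assumed measurable. In an \emph{adaptive} scheme, $K_j$ may also depend measurably on the values of the first $j-1$ Pfaffians. In a \emph{deterministic} scheme, the list and the function are fixed for each $\G$.

\begin{thmB}
Let $0\le\eps\le1/2$ and $M=\min(N,\sqrt N/\eps)$, with $M=N$ if $\eps=0$.
\begin{enumerate}
\item[(i)] The least size of a Pfaffian scheme of accuracy $\eps$ lies between $M/16$ and $7M$.
\item[(ii)] An adaptive scheme of accuracy $\eps$ has size at least $\sqrt N/6$, and at least $c_0\,b^{-5/2}M$, where $c_0>0$ is an absolute constant.
\item[(iii)] A deterministic scheme of accuracy $\eps$ has size at least $(1-\eps^2)N$ if $\SI$ is orientable, and at least $(1-\eps^2)N/2$ otherwise.
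\end{enumerate}
\end{thmB}

By (iii), the quadratic saving cannot be obtained from a fixed list of orientations. The factor $1/2$ is expected, since on a non-orientable surface the terms of \eqref{eq:cim} come in complex conjugate pairs. The main geometric input for the lower bounds is a single graph in $\SI$ on which the homology class of a random dimer configuration can be given any positive distribution (Theorem~\ref{thm:univ}).

Let us compare Theorem~A with other randomized methods. The estimator of Godsil and Gutman \cite{GG} uses independent random signs on all the edges, and its relative variance can be exponential in the number of vertices. Markov chains approximate $Z$ in polynomial time for bipartite graphs \cite{JSV,CGVY} and, according to recent preprints, for all graphs \cite{OAI,LMe}. For large $b$ and fixed $\eps$ they are faster than \eqref{eq:main}. What we improve is the number of Pfaffians, which depends on the surface and the accuracy alone, as in \eqref{eq:cim}.

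Two standard ideas enter the proof of Theorem~A: control variates, and the hashing of Fourier coefficients into the cosets of a random subspace (see \cite{GOSSW}). Treating large and small coordinates separately is also familiar from the estimation of $\ell^1$ norms \cite{NW}. We leave two questions open. We do not know whether a power of $b$ is needed in (ii), and our lower bounds do not cover matrices in which the weights are multiplied by arbitrary complex numbers.

\medskip

Section~\ref{sec:prelim} recalls what we need from \cite{Cim}. Section~\ref{sec:formula} proves Theorem~A and the upper bound in Theorem~B. The universal graph is built in Section~\ref{sec:univ}. The lower bounds are proved for Kasteleyn orientations in Section~\ref{sec:lower}, and extended to all orientations in Section~\ref{sec:arbitrary}.

\section{Dimers, Pfaffians and homology}\label{sec:prelim}

A \emph{quadratic enhancement} is a map $q\colon H\to\Z_4$ satisfying
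\[
q(\alpha+\alpha')=q(\alpha)+q(\alpha')+2(\alpha\cdot\alpha').
\]
Let $\Q$ be the set of these maps. The intersection form is non-degenerate, so $a\mapsto q_a$ is a bijection $H\to\Q$ for each $q\in\Q$. Hence the functions $i^q$ form an orthonormal basis of $\C^H$ for the norm $\|f\|^2=N^{-1}\sum_\alpha|f(\alpha)|^2$. For the same reason, a uniform $q\in\Q$ satisfies
\begin{equation}\label{eq:orth}
\E\,i^{q(\alpha)-q(\alpha')}=0\qquad\text{whenever }\alpha\ne\alpha'.
\end{equation}
If $q\in\Q$, then $-q\in\Q$, and $-q=q$ when $\SI$ is orientable. The Brown invariant is defined by
\begin{equation}\label{eq:brown}
\sum_{\alpha\in H}i^{q(\alpha)}=\sqrt N\,\zeta^{\beta(q)}.
\end{equation}

Let $\G\subset\SI$ be cellularly embedded, meaning that its complement is a union of open discs. If $\G$ has no dimer configuration (perfect matching), then $Z$ and all the Pfaffians are zero. So we fix a dimer configuration $D_0$. For $\alpha\in H$, let $Z_\alpha$ be the total weight of the configurations $D$ with $[D+D_0]=\alpha$. Thus $Z=\sum_\alpha Z_\alpha$.

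Fix a cocycle $\omega$, with values $0$ and $1$ on the edges, which represents the first Stiefel--Whitney class. Take $\omega=0$ if $\SI$ is orientable. Write $\omega(D)$ for the integer $\sum_{e\in D}\omega(e)$. Given any orientation $K$ of the edges, let $A^K$ be the skew-symmetric matrix in which an edge $e$ of weight $\mathrm w(e)$, oriented from $v$ to $v'$, contributes $i^{\omega(e)}\mathrm w(e)$ to the entry $(v,v')$. Then
\[
\Pf(A^K)=\sum_D\varepsilon^K(D)\,i^{\omega(D)}\,\mathrm w(D),
\]
where the sign $\varepsilon^K(D)$ changes when an edge of $D$ is reversed and is unaffected by the other edges. The \emph{normalized Pfaffian} of $K$ is $\varepsilon^K(D_0)\,i^{-\omega(D_0)}\Pf(A^K)$.

The next statement is contained in \cite[Theorem 5.3 and proof of Theorem 6.1]{Cim}.

\begin{theorem}[Cimasoni]\label{thm:cim}
Each Kasteleyn orientation $K$ determines an element $q\in\Q$ such that
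\[
\varepsilon^K(D_0)\,\varepsilon^K(D)\,i^{\omega(D)-\omega(D_0)}=i^{-q([D+D_0])}
\]
for all dimer configurations $D$. Every $q\in\Q$ arises in this way.
\end{theorem}

For $z\in\C^H$, define
\[
P_z(q)=\sum_{\alpha\in H}i^{-q(\alpha)}z_\alpha .
\]
By Theorem~\ref{thm:cim}, the normalized Pfaffian of a Kasteleyn orientation is $P_z(q)$ with $z=(Z_\alpha)_\alpha$. This is the number $P(q)$ of the introduction.

\section{The random Pfaffian formula}\label{sec:formula}

We keep the notation $k,W,U,q,q'$ of the introduction. For $c\in H/W^\perp$, write $Z_c=\sum_{\alpha\in c}Z_\alpha$.

\subsection{Partial sums over pin$^-$ structures}

The following lemma holds for arbitrary complex weights.

\begin{lemma}\label{lem:control}
In \eqref{eq:main}, replace the numbers $|Y_c|$ by any complex numbers $m_c$ whose randomness comes only from $W$ and $q'$. Given $W$ and $q'$, the resulting expression $\widetilde Z$ has mean $Z$, and
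\[
\E\big(|\widetilde Z-Z|^2\,\big|\,W,q'\big)\le\frac Nk\sum_c|Z_c-m_c|^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:brown}, the first term of \eqref{eq:main} equals
\[
\sum_{\alpha,\alpha'\in H}i^{q(\alpha')-q(\alpha)}Z_\alpha\cdot
\frac1k\sum_{a\in U^\perp}(-1)^{a\cdot(\alpha+\alpha')}.
\]
Since $|U^\perp|=k$, the last average is $1$ if $\alpha'=\alpha+u$ with $u\in U$, and $0$ otherwise. So this term is
\[
\sum_{u\in U}i^{q(u)}\sum_{\alpha\in H}(-1)^{u\cdot\alpha}Z_\alpha .
\]
The summand $u=0$ is $Z$. As $U\subset W$, the number $u\cdot\alpha$ depends only on the coset of $\alpha$ modulo $W^\perp$. Therefore
\[
\widetilde Z-Z=\sum_{u\in U\setminus\{0\}}i^{q(u)}r(u),
\qquad\text{where }\ r(u)=\sum_c(-1)^{u\cdot c}(Z_c-m_c).
\]
Average over $q$. By \eqref{eq:orth}, the mean is zero and the mean square is $\sum_{u\in U\setminus\{0\}}|r(u)|^2$.

Now average over $U$. A non-zero element of $W$ lies in $U$ with probability $(N/k-1)/(k-1)$, which is at most $N/k^2$ because $N\le k^2$. Finally, $W$ is the character group of $H/W^\perp$, so Parseval's identity gives
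\[
\sum_{u\in W}|r(u)|^2=k\sum_c|Z_c-m_c|^2 .\qedhere
\]
\end{proof}

\subsection{Non-negative weights}

It remains to see that $|Y_c|$ is a good guess for $Z_c$. It is exact when only one class in $c$ carries weight, and two given classes rarely share a coset.

\begin{proof}[Proof of Theorem A]
Summing characters over $W$ gives
\begin{equation}\label{eq:Y}
Y_c=\sum_{\alpha\in c}i^{-q'(\alpha)}Z_\alpha .
\end{equation}
Since $Z_\alpha\ge0$, we have $|Y_c|\le Z_c$, and hence $(Z_c-|Y_c|)^2\le Z_c^2-|Y_c|^2$. By \eqref{eq:orth}, the average of $|Y_c|^2$ over $q'$ is $\sum_{\alpha\in c}Z_\alpha^2$. The subspace $W^\perp$ is uniform among those with $N/k$ elements, so
\begin{equation}\label{eq:collision}
\E\sum_c(Z_c-|Y_c|)^2
\le\sum_{\alpha\ne\alpha'}Z_\alpha Z_{\alpha'}\,\mathrm{Prob}(\alpha+\alpha'\in W^\perp)
\le\frac{N/k-1}{N-1}\,Z^2 .
\end{equation}
The theorem follows from Lemma~\ref{lem:control} with $m_c=|Y_c|$.
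\end{proof}

\begin{proof}[Proof of the upper bound in Theorem B]
Formula \eqref{eq:cim} is an exact scheme of size $N$, so we may assume $7\sqrt N/\eps<N$. Let $k$ be the power of two with $\sqrt{3N}/\eps\le k<2\sqrt{3N}/\eps$. By Theorem~A and Chebyshev's inequality, $\mathrm{Re}\,\widetilde Z_k$ is within $\eps Z$ of $Z$ with probability at least $2/3$. It uses at most $2k<7\sqrt N/\eps$ Pfaffians.
\end{proof}

\begin{example}
On an orientable surface of genus $20$, formula \eqref{eq:cim} has $2^{40}$ terms. With $k=2^{27}$, formula \eqref{eq:main} uses at most $2^{28}$ of them. Its root mean square error is below $0.008\,Z$ for every graph and all non-negative weights.
\end{example}

\begin{remark}
The second term of \eqref{eq:main} cannot be dropped: if exactly one $Z_\alpha$ is non-zero, the first term alone has variance $(N/k-1)Z^2$. The second term is cheap to evaluate, as it comes from two Walsh--Hadamard transforms of length $k$.
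\end{remark}

\subsection{Complex weights}

With more Pfaffians, one can drop the positivity assumption. In the following bound, cancellations inside a homology class cost nothing.

\begin{proposition}\label{prop:complex}
For arbitrary complex weights, there is an explicit random expression $\widetilde Z$ in at most $(b+2)k$ Pfaffians such that $\E\,\widetilde Z=Z$ and
\[
\E\,|\widetilde Z-Z|^2\le\frac{36N}{k^2}\Big(\sum_\alpha|Z_\alpha|\Big)^2 .
\]
\end{proposition}

\begin{proof}
Fix a basis $a_1,\dots,a_b$ of $H$. Define $Y_c^j$ like $Y_c$, with $q'_{a_j}$ in place of $q'$. Let $\alpha_c\in H$ be the class such that $a_j\cdot\alpha_c=0$ exactly when $|Y^j_c-Y_c|\le|Y^j_c+Y_c|$. We apply Lemma~\ref{lem:control} with $m_c=i^{q'(\alpha_c)}Y_c$.

Let $\mu=|Z_\alpha|$ be the largest of the moduli for $\alpha\in c$, and let $\rho$ be the sum of the others. By \eqref{eq:Y}, with $s=(-1)^{a_j\cdot\alpha}$,
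\[
|Y^j_c-sY_c|\le2\rho\qquad\text{and}\qquad|Y^j_c+sY_c|\ge2\mu-2\rho .
\]
If $\mu>2\rho$, it follows that $\alpha_c=\alpha$ and $|Z_c-m_c|\le2\rho$. Otherwise, $|Z_c-m_c|\le2(\mu+\rho)\le6\rho$. The sum of $|Z_{\alpha'}Z_{\alpha''}|$ over ordered pairs of distinct elements of $c$ is at least $(\mu+\rho)\rho\ge\rho^2$. We conclude by averaging over $W$, as in \eqref{eq:collision}.
\end{proof}

\section{A universal graph}\label{sec:univ}

The proof of Theorem~A used nothing about the numbers $Z_\alpha$ except their sign. We now show that they obey no further constraint.

\subsection{Fisher's correspondence}\label{sub:fisher}

We use a construction of Fisher \cite{Fis}. Let $G\subset\SI$ be a trivalent graph without loops, with weights $x_e\ge0$. Replace each vertex by a small triangle to obtain a graph $\G_G\subset\SI$. The edges of $G$ form a dimer configuration $D_0$ of $\G_G$.

A mod $2$ cycle $\gamma$ of $G$ is a disjoint union of simple closed curves. Let $D_\gamma$ consist of the edges of $G$ outside $\gamma$ together with, at each vertex of $\gamma$, the side of the triangle joining its two edges in $\gamma$. The map $\gamma\mapsto D_\gamma$ is a bijection onto the dimer configurations of $\G_G$, and $[D_\gamma+D_0]=[\gamma]$.

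Give weight $1$ to the edges of $D_0$, and weight $\sqrt{x_ex_{e'}}$ to a side joining $e$ and $e'$. Then multiply the three weights at one vertex of $\G_G$ by a number $t>0$. For these weights,
\begin{equation}\label{eq:fisher}
Z_\alpha=t\sum_{[\gamma]=\alpha}x^\gamma,\qquad\text{where }\ x^\gamma=\prod_{e\in\gamma}x_e .
\end{equation}

\subsection{Prescribing the weights of the homology classes}

\begin{theorem}\label{thm:univ}
There is a cellularly embedded trivalent graph $G\subset\SI$, without loops, with the following property. For every $z\in(0,\infty)^H$, there are positive weights $x_e$ and a number $t>0$ for which $Z_\alpha=z_\alpha$ on $\G_G$ for all $\alpha\in H$.
\end{theorem}

\begin{proof}
We draw one curve in each homology class, and choose weights which suppress all other cycles.

\emph{The curves.} Write $\SI=\SI_1\#\cdots\#\SI_m$, where each $\SI_j$ is a projective plane or a torus. Draw a graph with two vertices $s_j^-,s_j^+$ in $\SI_j$. In a projective plane, take a projective line divided into two edges. In a torus, take the quotient of the square lattice by $\{(n,n')\in\Z^2: n+n'\text{ even}\}$, which has four edges. In both cases every edge runs from $s_j^-$ to $s_j^+$. Moreover, for a fixed edge $e_0$, the map $e\mapsto[e+e_0]$ is a bijection from the edges to $H_1(\SI_j;\Z_2)$. Join the two vertices by one more arc $R_j$ inside a face.

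Form the connected sum by removing small discs around $s_j^+$ and $s_{j+1}^-$ and gluing in a cylinder, for each $j<m$. Join $R_j$ to $R_{j+1}$ across this cylinder. This produces an arc $R$ between $s^-=s_1^-$ and $s^+=s_m^+$. Each cylinder, cut along $R$, is a rectangle. The edges of $\SI_j$ arrive on its left side, and those of $\SI_{j+1}$ leave from its right side.

There are $N$ ways of choosing one edge in each $\SI_j$. For each choice, draw a path from $s^-$ to $s^+$ which follows its own parallel copies of the chosen edges, and crosses each rectangle along a straight segment. In general position, the interiors of these paths meet only in transverse double points inside the rectangles, which we call \emph{crossings}. Close up each path with $R$. Since $H=\bigoplus_jH_1(\SI_j;\Z_2)$, we obtain exactly one closed curve $\gamma_\alpha$ in each class $\alpha\in H$.

The crossings cut the paths into \emph{arcs}. All paths traverse the rectangles in the same order and from left to right. So there is a function $\theta$ on the crossings and on $s^\pm$ which increases strictly along each path, with $\theta(s^-)=0$ and $\theta(s^+)=1$.

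\emph{The graph.} Expand $s^-$ and $s^+$ into small trees, so that all their vertices become trivalent. Around a crossing, the four arcs come in the cyclic order: incoming, incoming, outgoing, outgoing. Split the crossing into two vertices joined by a new edge, the \emph{rung}, so that each vertex receives one incoming arc and the outgoing arc next to it. Both paths through the crossing now use the rung.

Let $G$ be the resulting trivalent graph. It is connected and its cycles span $H$, so $H_1(\SI,G;\Z_2)=0$. By duality, $H^1(\SI\setminus G;\Z_2)=0$, and all faces are discs.

\emph{The weights.} Assign a cost to each edge of $G$. An arc from $p$ to $p'$ costs $\theta(p')-\theta(p)$, plus $1$ for each of its ends which is a crossing. Each rung costs $-2$, the edge $R$ costs $-2$, and the edges of the two trees cost $0$. The cost of a cycle $\gamma$ is then the sum of three contributions:
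\begin{itemize}
\item the total variation of $\theta$ along its arcs;
\item for each crossing, the number of arcs of $\gamma$ there, minus $2$ if $\gamma$ contains the rung;
\item $-2$ if $\gamma$ contains $R$.
\end{itemize}
The contribution of a crossing is zero if $\gamma$ uses its rung or avoids it altogether, and positive otherwise. Hence a cycle without $R$ has cost at least $0$.

A cycle containing $R$ also contains a path from one tree to the other which avoids $R$. So its cost is at least $1-2=-1$. Equality forces this path to contain all arcs of $\gamma$, to traverse them in the direction of increasing $\theta$, and to use the rung at each crossing it meets. Such a path goes straight through every crossing. Therefore the minimal cost is $-1$, and it is attained exactly by the cycles $\gamma_\alpha$.

For $\tau>0$ and $y\in(0,\infty)^H$, set $x_e=\tau^{\mathrm{cost}(e)}$, with an extra factor $y_\alpha$ on the first arc of $\gamma_\alpha$. Take $t=\tau$, and let $\Phi_\tau(y)=(Z_\alpha)_\alpha$. By \eqref{eq:fisher}, $\Phi_\tau(y)\to y$ as $\tau\to0$, uniformly on compact sets. Take a closed ball centred at $z$ inside $(0,\infty)^H$. For small $\tau$, the map $y\mapsto z+y-\Phi_\tau(y)$ sends this ball to itself. By Brouwer's theorem it has a fixed point $y$, and then $\Phi_\tau(y)=z$.
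\end{proof}

\section{Lower bounds for Kasteleyn orientations}\label{sec:lower}

For $z\in\R^H$, write $S(z)=\sum_\alpha z_\alpha$. By Theorem~\ref{thm:univ}, a scheme which uses only Kasteleyn orientations must solve the following problem: estimate $S(z)$, for an arbitrary positive vector $z$, from $k$ values of $P_z$.

Accordingly, a \emph{homological scheme} of size $k$ and accuracy $\eps$ consists of a random list $q_1,\dots,q_k\in\Q$ and a random function $F$ such that, for each $z\in(0,\infty)^H$,
\[
\big|F\big(P_z(q_1),\dots,P_z(q_k)\big)-S(z)\big|\le\eps S(z)
\]
with probability at least $5/8$. (The margin between $5/8$ and $2/3$ will be used in Section~\ref{sec:arbitrary}.) Adaptive and deterministic homological schemes are defined as before.

\begin{proposition}\label{prop:lower}
All the lower bounds of Theorem B hold for homological schemes.
\end{proposition}

The proof occupies the rest of this section, and uses two observations. First, let $z^\pm$ be positive vectors with $S(z^\pm)=A\pm d$ and $d>\eps A$. No output is correct for both. When run with the same random choices, a scheme succeeds on both with probability at least $1/4$. So, with probability at least $1/4$, it reads a value $q$ with $P_{z^+}(q)\ne P_{z^-}(q)$.

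Second, let $I\subset H$ be \emph{isotropic}, that is, a subspace with $I\subset I^\perp$. Such subspaces exist in every dimension up to $\lfloor b/2\rfloor$. For $p\in\Q$, the function $i^p$ restricts to a character of $I$. Hence
\[
T_p=\{\alpha\in H:\ i^{p(u)}=(-1)^{u\cdot\alpha}\text{ for all }u\in I\}
\]
is a coset of $I^\perp$. It has $N/|I|$ elements and is a union of cosets of $I$. Moreover,
\begin{equation}\label{eq:T}
\sum_{u\in I}i^{\pm p(\alpha+u)}=0\qquad\text{for }\alpha\notin T_p .
\end{equation}

\subsection{Random lists}

Choose an isotropic $I$ whose cardinality is the least of the numbers $1,2,4,\dots$ exceeding $\eps\sqrt N$. This is possible because $\eps\sqrt N<2^{\lfloor b/2\rfloor}$. We have $|I|\le\max(1,2\eps\sqrt N)$. For a uniform $p\in\Q$, put
\[
v=\mathbf 1_{T_p}\cdot\mathrm{Re}\big(\zeta^{-\beta(p)}i^p\big),\qquad
z^\pm=\mathbf 1_{T_p}\pm v+\eta ,
\]
where $\eta>0$ is a small constant. These vectors $z^\pm$ are positive. By \eqref{eq:brown} and \eqref{eq:T}, $S(v)=\sqrt N$. Thus $S(z^\pm)=A\pm\sqrt N$ with $A=N/|I|+\eta N$, and $\sqrt N>\eps A$ for small $\eta$.

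Fix $q\in\Q$. The number $P_v(q)$ is a linear combination of the sums of $i^{p-q}$ and of $i^{-p-q}$ over $T_p$. Each of these two functions is a character $(-1)^{a\cdot\alpha}$ with $a$ uniform in $H$. Its sum over a coset of $I^\perp$ vanishes unless $a\in I$. So $P_v(q)\ne0$ with probability at most $2|I|/N$.

The list $q_1,\dots,q_k$ is independent of $p$. The first observation therefore gives $2k|I|/N\ge1/4$, whence
\[
k\ge\frac N{8|I|}\ge\frac M{16}.
\]

\subsection{Fixed lists}

Let $J$ be the set of enhancements other than $\pm q_1,\dots,\pm q_k$, and let $d=|J|$. Then $d\ge N-k$ if $\SI$ is orientable, and $d\ge N-2k$ in general. So it suffices to prove $d\le\eps^2N$. The function
\[
v=\frac1{\sqrt N}\sum_{q\in J}\zeta^{-\beta(q)}\,i^q
\]
is real, because $J=-J$. By orthonormality and \eqref{eq:brown}, we have $P_v(q_j)=0$ for all $j$, and $S(v)=\sum_\alpha v_\alpha^2=d$. In particular, $S(|v|)\le\sqrt{Nd}$.

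The scheme cannot distinguish the positive vectors $|v|\pm v+\eta$. Letting $\eta\to0$ in the first observation, we get $d\le\eps\sqrt{Nd}$, as required.

\subsection{Adaptive schemes}

Let $I$ be isotropic of dimension $\lfloor b/2\rfloor$. Compare the constant vector $\mathbf 1$ with $\mathbf 1+\lambda\mathbf 1_{\alpha+I}$, where $\lambda$ is large and $\alpha\in H$ is uniform. By \eqref{eq:T}, the two runs coincide unless $\alpha\in T_q$ for one of the $k$ values $q$ read on input $\mathbf 1$. This has probability at most $k/|I|$. Hence $k\ge|I|/4\ge\sqrt N/6$.

For the second bound, we use the restricted isometry theorem for bounded orthonormal systems; see \cite{RV} and \cite[Theorem 12.31]{FR}. Applied to the functions $i^q$, it gives an absolute constant $C_0$ with the following property. If $s\le N$ and $m\ge C_0sb^4$, there are points $\alpha_1,\dots,\alpha_m\in H$, possibly repeated, such that
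\begin{equation}\label{eq:rip}
\frac1m\sum_{l=1}^m|f(\alpha_l)|^2\ge\frac12\|f\|^2
\end{equation}
for every linear combination $f$ of at most $s$ of the functions $i^q$.

Set $c_0=\min(10^{-6},1/(2C_0))$. If $\eps>1/10$ or $N<100$, then $M\le10\sqrt N$, and the bound just proved suffices. Otherwise, after increasing $\eps$ if necessary, we may assume $N^{-1/2}\le\eps\le1/10$. Then $M=\sqrt N/\eps\ge\eps^{-2}$.

Suppose that $k\le c_0b^{-5/2}M$. Put $m=\lceil b^{3/2}M\rceil$, and choose points satisfying \eqref{eq:rip} with $s=2k$. Let $\xi_1,\dots,\xi_m$ be independent standard Gaussian variables, and let $\sigma=1/(10\sqrt b)$. Consider the two random vectors
\[
z^\lambda=\frac1m\sum_{l=1}^m(1+\sigma\xi_l)\,\mathbf 1_{\{\alpha_l\}}+\frac\lambda N\,\mathbf 1,
\qquad\lambda\in\{\eps,7\eps\}.
\]
The vector $z^\lambda$ fails to be positive with probability at most $2me^{-50b}<1/100$. Also, $|S(z^\lambda)-1-\lambda|>\eps$ with probability at most $\sigma^2/(m\eps^2)\le1/100$. Outside these events, a correct output is less than $1+4\eps$ for $\lambda=\eps$, and greater than $1+4\eps$ for $\lambda=7\eps$. The two laws of the output are thus at total variation distance at least $1/4-4/100>1/5$. By Pinsker's inequality, their relative entropy is at least $2/25$.

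We now bound this entropy from above. Fix the random choices of the scheme. It reads successively at most $2k$ real linear forms $\sum_\alpha f(\alpha)z_\alpha$, where $f$ is the real or imaginary part of some $i^{q}$. For both values of $\lambda$, the covariance of such forms is
\[
B(f,f')=\frac{\sigma^2}{m^2}\sum_{l=1}^mf(\alpha_l)f'(\alpha_l).
\]
On the span of the functions read in one run, \eqref{eq:rip} gives $B(f,f)\ge\sigma^2\|f\|^2/(2m)$. On the same span, \eqref{eq:brown} and the Cauchy--Schwarz inequality give $(S(f)/N)^2\le(2k/N)\|f\|^2$.

Orthonormalize the functions for $B$ as they are read, discarding those which depend linearly on earlier ones. Call the results $f_1,f_2,\dots$. Given the previous answers, the form defined by $f_j$ is Gaussian of variance $1$, and its means for the two values of $\lambda$ differ by $6\eps S(f_j)/N$. In every run,
\[
\sum_j\Big(\frac{S(f_j)}N\Big)^2=\max_{f}\frac{(S(f)/N)^2}{B(f,f)}\le\frac{4km}{N\sigma^2},
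\]
the maximum being over the non-zero elements of the span. By the chain rule, the relative entropy is at most
\[
\frac{(6\eps)^2}2\cdot\frac{4km}{N\sigma^2}=\frac{7200\,b\,km}{M^2}\le14400\,c_0<\frac2{25}.
\]
This contradiction completes the proof of Proposition~\ref{prop:lower}.\qed

\section{Lower bounds for arbitrary orientations}\label{sec:arbitrary}

To deal with other orientations, we place the graph $G$ of Theorem~\ref{thm:univ} at random inside a much finer graph. With high probability, a given orientation will either behave like a Kasteleyn orientation on the copy of $G$, or have Pfaffian zero. Weights which make many Pfaffians vanish are also used, in a different way, in \cite{PS}. This section is the only place where the lower bounds need zero weights.

\subsection{Hiding a graph}

Let $G'\subset\SI$ be a trivalent graph, and let $\phi$ be a $\Z_2$-valued function on the edges of $\G_{G'}$. For a cycle $\gamma$ of $G'$, write $\phi(\gamma)$ for the sum of $\phi$ over $D_\gamma+D_0$. This is additive on vertex-disjoint cycles. By a \emph{copy} of $G$, we mean a subdivision of $G$ embedded in $\SI$ so that each cycle keeps its homology class.

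\begin{lemma}\label{lem:hide}
For every $\delta>0$, there are a cellularly embedded trivalent graph $G'\subset\SI$ and a random subgraph $G_*\sqcup C_1\sqcup\dots\sqcup C_r$ of $G'$ with the following properties. The graph $G_*$ is a copy of $G$, the $C_j$ are contractible simple closed curves, and all these pieces are vertex-disjoint. For each $\phi$, with probability at least $1-\delta$, one of the following holds:
\begin{enumerate}
\item[(a)] $\phi(C_j)=1$ for some $j$;
\item[(b)] there is $a\in H$ such that $\phi(\gamma)=a\cdot[\gamma]$ for all cycles $\gamma$ of $G_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The fine graph.} Fix a simplicial triangulation of $\SI$, and divide each triangle regularly into $n^2$ triangles. Let $G'$ be the dual graph. Its faces have a bounded number of sides, their diameters tend to $0$ as $n\to\infty$, and two faces which meet do so along a single edge.

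A \emph{test cycle} is the boundary of a face or of the union of two adjacent faces. Each test cycle meets at most $\Delta$ test cycles, itself included, where $\Delta$ does not depend on $n$. Choose an integer $B$, and then an integer $L$, such that
\[
(1-2^{-\Delta})^{B/\Delta^2}+2B/L\le\delta .
\]

Take $L$ bouquets of $b$ circles in $\SI$, each with complement a disc, such that no point lies on three of them. Let $V_1,\dots,V_L$ be thin open regular neighbourhoods of the bouquets, so that no point lies in three of their closures. The map $H_1(V_l;\Z_2)\to H$ is an isomorphism. Let $X_l$ be the union of the closed faces of $G'$ which meet $V_l$. By compactness, for large $n$ each test cycle meets at most two of the $X_l$.

For large $n$, the graph $G'$ also contains a copy $G_l$ of $G$ inside each $V_l$. Indeed, $\SI\setminus V_l$ is a disc, so $G$ can be isotoped into $V_l$. Take small discs around its vertices. For each such disc, and for each part of an edge outside the discs, the boundaries of the faces of $G'$ meeting it form a connected subgraph. For large $n$, these subgraphs intersect only as prescribed by the incidences in $G$. In each edge subgraph, choose a minimal path between the two vertex subgraphs. In each vertex subgraph, join the three endpoints by a minimal tree. Since $G$ is trivalent, the union is a copy of $G$.

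\emph{The random subgraph.} Choose $l$ uniformly and set $G_*=G_l$. Independently, mark each test cycle with probability $1/2$. A marked cycle is \emph{kept} if it meets no other marked cycle. Let $C_1,\dots,C_r$ be the kept cycles which are disjoint from $G_*$.

\emph{A criterion for} (b). Fix $\phi$, and call a test cycle $C$ \emph{odd} if $\phi(C)=1$. We claim that (b) holds if no odd test cycle meets $X_l$.

For a vertex $v$ of $G'$, let $\kappa_v$ be the sum of $\phi$ over the three sides of its triangle. The value of $\phi$ on the side joining $e$ and $e'$ is $\kappa_v$ plus its values on the sides opposite to $e$ and to $e'$. Consequently,
\[
\phi(\gamma)=\ell(\gamma)+\sum_{v\in\gamma}\kappa_v
\]
for some linear function $\ell$ of $\gamma$.

Let $vv'$ be an edge of $X_l$, with adjacent faces $f,f'$. The test cycles $\partial f$, $\partial f'$ and $\partial(f\cup f')$ meet $X_l$, and their sum is zero. The vertices $v,v'$ lie on all three, and every other vertex lies on two or none. Adding the three values of $\phi$, we get $\kappa_v+\kappa_{v'}=0$. As $X_l$ is connected, $\kappa$ is constant on its vertices. A cycle has as many vertices as edges, so $\phi$ is linear on the cycles in $X_l$.

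This linear function vanishes on the boundaries of the faces of $X_l$. A cycle of $G_l$ which is null-homologous in $\SI$ is null-homologous in $V_l\subset X_l$, so $\phi$ vanishes on it. On the cycles of $G_l$, the function $\phi$ therefore factors through $H$. This proves the claim.

\emph{Conclusion.} If there are fewer than $B$ odd test cycles, then $X_l$ avoids them all with probability at least $1-2B/L$, and (b) holds.

Otherwise, fix $B$ odd test cycles. Again $X_l$ avoids them all with probability at least $1-2B/L$. Greedily select at least $B/\Delta^2$ of them such that no test cycle meets two selected ones. The selected cycles are kept independently, each with probability at least $2^{-\Delta}$. By the choice of $B$ and $L$, (a) holds with probability at least $1-\delta$.
\end{proof}

\subsection{End of the proof of Theorem B}

In view of Proposition~\ref{prop:lower}, it remains to prove the following.

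\begin{proposition}
A Pfaffian scheme of size $k$ and accuracy $\eps$ yields a homological scheme of the same size and accuracy. The same holds for adaptive schemes, and for deterministic schemes.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:hide} with $\delta=(N+1)^{-k}/24$, and consider the given scheme on the graph $\G=\G_{G'}$. Let $z\in(0,\infty)^H$, and let $x$ and $t$ be given by Theorem~\ref{thm:univ}. Put weights on $G'$ as follows. On the path of $G_*$ which replaces an edge $e$ of $G$, choose positive weights with product $x_e$. Give weight $1$ to the edges of the $C_j$, and weight $0$ to all other edges. Pass to $\G$ as in Section~\ref{sub:fisher}, with $2^{-r}t$ in place of $t$. By \eqref{eq:fisher}, the partition function of $\G$ is $S(z)$.

Fix a Kasteleyn orientation $K_0$ of $\G$, with enhancement $q$. Let $K$ be any orientation, and let $\phi$ be the indicator function of the edges where $K$ and $K_0$ differ. By Theorem~\ref{thm:cim}, the normalized Pfaffian of $K$ is
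\[
t\,\prod_{j=1}^r\frac{1+(-1)^{\phi(C_j)}}2\ \sum_{\gamma\subset G_*}(-1)^{\phi(\gamma)}\,i^{-q([\gamma])}\,x^\gamma .
\]
It equals $0$ if (a) holds. It equals $P_z(q_a)$ if (b) holds and (a) does not. Which case occurs, and the class $a$, depend only on $K$ and on the random subgraph, and not on $z$.

The homological scheme draws the random subgraph and then simulates the Pfaffian scheme. When the latter asks for an orientation $K$, it supplies the normalized Pfaffian $0$ or $P_z(q_a)$, as above. If neither (a) nor (b) holds, it gives up. It reads at most $k$ values of $P_z$, and it is adaptive only if the Pfaffian scheme is.

Fix $z$ and the random choices of the Pfaffian scheme. Every answer supplied lies in $\{0\}\cup P_z(\Q)$, a set of at most $N+1$ elements. So all orientations which can be requested belong to a set of at most $(N+1)^k$ elements, and this set does not depend on the random subgraph. By Lemma~\ref{lem:hide}, the simulation gives up with probability at most $(N+1)^k\delta=1/24$. When it does not give up, its output is that of the Pfaffian scheme on the weighted graph $\G$. Hence it succeeds with probability at least $2/3-1/24=5/8$.

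Finally, for a deterministic scheme, fix one subgraph for which each of the $k$ orientations satisfies (a) or (b). Such a subgraph exists because $k\delta<1$. The simulation is then deterministic and never gives up.
\end{proof}

\end{document}
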